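\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Heis}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Sob}{\operatorname{W}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\udim}{\overline{\dim}_M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Frequency of Sobolev dimension distortion in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a Carnot group of homogeneous dimension $Q$ split as a product $W*H$ of homogeneous subgroups, with $\dim H=m$. We show that a super-critical $\Sob^{1,p}$ mapping can send the coset $a*H$ to a set of dimension at least $\alpha$ only for $a$ in a subset of $W$ of Carnot--Carath\'eodory dimension at most $Q-m-p(1-m/\alpha)$, provided that $\alpha\le p/(1+e)$. Here $e$ is an integer determined by the splitting. This is the Euclidean formula, and it is attained for every splitting. The proviso is automatic for large $p$ and is unnecessary for horizontal lines in groups of step two, but it cannot be relaxed in general. The proof uses the recently established Kakeya maximal estimate. Conversely, the theorem implies the Minkowski dimension form of the Kakeya conjecture.
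\end{abstract}

\maketitle

\section{Introduction}

A continuous mapping in $\Sob^{1,p}_{\loc}(\R^n;Y)$, where $p>n$ and $Y$ is a metric space, raises the dimension of an $m$-dimensional set to at most $pm/(p-n+m)$ \cite{Kaufman}. It does not raise the dimension of almost every member of a family of parallel $m$-planes at all. The following theorem of \cite{BMT} interpolates sharply between these two facts. For the surrounding theory, see the survey \cite{Tyson}.

\begin{theorem}[Balogh--Monti--Tyson]\label{BMT thm}
Let $V\subseteq\R^n$ be a subspace of dimension $m$, and let $f\in\Sob^{1,p}_{\loc}(\R^n;Y)$ be continuous, $p>n$. For $m\le\alpha\le pm/(p-n+m)$,
$$\dim\{a\in V^\perp:\dim f(a+V)\ge\alpha\}\le (n-m)-p\left(1-\frac m\alpha\right).$$
\end{theorem}

The proof depends on the fact that parallel planes which are close somewhere are close everywhere, that is, that the projection onto $V^\perp$ is Lipschitz. In a Carnot group, left cosets of a subgroup usually drift apart, and the corresponding projection is not Lipschitz. This difficulty first arose in Mostow's work on the absolute continuity of quasiconformal mappings \cite{Mostow}. It is absent for normal subgroups, to which the foliation theorem of \cite{BTW1} applies. For horizontal subgroups of the Heisenberg group $\Heis^n$, Balogh, Tyson and Wildrick \cite{BTW2} avoided it by measuring the set of exceptional cosets in the Euclidean metric.

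\begin{theorem}[Balogh--Tyson--Wildrick]\label{BTW thm}
Let $\mathbb V$ be a horizontal subgroup of $\Heis^n$ of dimension $m$, and let $f\in\Sob^{1,p}_{\loc}(\Heis^n;Y)$ be continuous, $p>2n+2$. For $m\le\alpha\le pm/(p-2n-2+m)$, the Euclidean Hausdorff dimension of $\{a\in\mathbb V^\perp:\dim f(a*\mathbb V)\ge\alpha\}$ is at most
$$\min\left\{(2n+1-m)-\frac p2\left(1-\frac m\alpha\right),\ (2n+2-m)-p\left(1-\frac m\alpha\right)\right\}.$$
\end{theorem}

They asked whether the formula of Theorem \ref{BMT thm} holds in the intrinsic metric, with the homogeneous dimension in place of $n$ \cite[Question 5.3]{BTW2}. We know of no sharp intrinsic estimate in the literature for left cosets of a subgroup that is not normal. In this paper we treat the question in all Carnot groups, for all homogeneous subgroups that have a complement.

Throughout, $\G$ is a Carnot group of homogeneous dimension $Q$, and $\G=W*H$ is a splitting into nontrivial homogeneous subgroups with trivial intersection. Neither subgroup is assumed to be normal. Dimensions in $\G$ refer to the Carnot--Carath\'eodory metric, and we put $m=\dim H$, so that $\dim W=Q-m$.

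In Section \ref{notation} we attach to the splitting an integer $e$, its \emph{shear index}, which satisfies $0\le e<Q-m$. It is zero if $H$ is normal. For horizontal subgroups of the Heisenberg group and of its quaternionic and octonionic analogs, it equals $1$, $3$ and $7$ respectively.

Given a continuous mapping $f\colon\G\to Y$, let
$$E_\alpha(f)=\Big\{a\in W:\ \sup_K\,\udim f(a*K)\ge\alpha\Big\},$$
where $K$ runs over the compact subsets of $H$ and $\udim$ is upper Minkowski dimension. This set contains every $a$ for which $f(a*H)$ has Hausdorff or packing dimension at least $\alpha$. For
\begin{equation}\label{range}
p>Q\quad\text{and}\quad m\le\alpha\le\frac{pm}{p-Q+m},
\end{equation}
we write
$$\beta(p,m,\alpha)=(Q-m)-p\left(1-\frac m\alpha\right).$$
Our main result is the following.

\begin{theorem}\label{main}
Let $p$ and $\alpha$ satisfy \eqref{range}, and let $f\in\Sob^{1,p}_{\loc}(\G;Y)$ be continuous. If $\alpha\le p/(1+e)$, then
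\begin{equation}\label{main estimate}
\dim E_\alpha(f)\le\beta(p,m,\alpha).
\end{equation}
In particular, if $p\ge Q+me$, then \eqref{main estimate} holds for all $\alpha$ as in \eqref{range}.
\end{theorem}

The estimate is best possible for every splitting of every Carnot group.

\begin{theorem}\label{sharp}
Let $p>Q$ and $m<\alpha<pm/(p-Q+m)$. There are an integer $N$, a continuous mapping $f\in\Sob^{1,p}(\G;\R^N)$, and a compact set $E\subseteq W$ with $\dim E=\beta(p,m,\alpha)$, such that $\dim f(a*H)\ge\alpha$ for every $a\in E$.
\end{theorem}

For horizontal lines in groups of step two, we remove the restriction on $\alpha$. This settles the problem on the boundaries of all rank one symmetric spaces, for the foliations used in the definition of the ACL property.

\begin{theorem}\label{step two}
If $\G$ has step two and $H$ is a horizontal line, then \eqref{main estimate} holds for all $p$ and $\alpha$ as in \eqref{range} and all continuous $f\in\Sob^{1,p}_{\loc}(\G;Y)$.
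\end{theorem}

A quasiconformal homeomorphism $f$ of $\G$ lies in $\Sob^{1,p}_{\loc}$ for some $p>Q$ \cite{HK}. It therefore satisfies $\dim E_\alpha(f)<m(Q/\alpha-1)$ for $m<\alpha<Q/(1+e)$, and for all $1<\alpha<Q$ in the setting of Theorem \ref{step two}.

Our method also gives a purely geometric statement. For a Lipschitz projection it would follow from Eilenberg's inequality.

\begin{theorem}\label{Fubini}
Let $F\subseteq\G$, let $E\subseteq W$ be nonempty, and let $0<s\le m$. If $\dim(F\cap(a*H))\ge s$ for every $a\in E$, then
$$\dim F\ge\dim E+m-(1+e)(m-s).$$
In particular, $\dim(E*H)\ge\dim E+\dim H$ for every nonempty $E\subseteq W$.
\end{theorem}

The threshold $1+e$ in Theorem \ref{main} cannot be lowered in general. Let $\G_{d,m}$ be the step two group with layers $V_1=\R^m\times\R^d$ and $V_2=\R^d$ and the following bracket. If $X_1,\dots,X_m$ is the standard basis of $\R^m$ and $y\in\R^d\subseteq V_1$, then $[y,X_1]$ is the copy of $y$ in $V_2$, and all other brackets vanish. We split this group by $H=\R^m$ and $W=\R^d\times\R^d$. Then $Q=m+3d$ and $e=d$.

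\begin{proposition}\label{threshold}
Let $m\ge3$. Suppose that $\G=\G_{d,m}$, or that $\G=\Heis^n$, $H$ is a horizontal subgroup of dimension $m$, and $W$ is its vertical complement. For each $q$ with $1+e/(m-1)<q<1+e$, there are $p$ and $\alpha=p/q$ satisfying \eqref{range}, and a continuous $f\in\Sob^{1,p}(\G;\R^N)$, such that
$$\dim\{a\in W:\dim f(a*H)\ge\alpha\}>\beta(p,m,\alpha).$$
\end{proposition}

Thus, in $\Heis^n$, the inequality proposed in \cite{BTW2} is true when $\alpha\le p/2$ or $m=1$, and false in general. Beyond the threshold we do not determine the optimal bound. We do show in Remark \ref{drop} that $\dim E_\alpha(f)<\dim W$ whenever $\alpha>m$.

Theorems \ref{main}, \ref{step two} and \ref{Fubini} rely on one deep result, the Kakeya maximal estimate in all dimensions. It was obtained in a recent manuscript of OpenAI \cite{OpenAI}, following the solution of the three-dimensional Kakeya set problem by Wang and Zahl \cite{WZ}. We state it as Theorem \ref{Kakeya} and do not reprove it. When $e\le1$, Theorems \ref{main} and \ref{Fubini} need only its classical planar case \cite{Cordoba}. In general, an input of this depth is unavoidable.

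\begin{proposition}\label{converse}
The conclusion of either Theorem \ref{main} or Theorem \ref{Fubini} for the group $\G_{d,1}$ implies that every bounded subset of $\R^{d+1}$ containing a unit segment in each direction has Minkowski dimension $d+1$.
\end{proposition}

Two devices in the proof are borrowed. The projective change of variables in Lemma \ref{lines} is the standard passage between the Kakeya and Nikodym problems \cite{Tao}. The lifting of polynomial curves to lines in Lemma \ref{curves} adapts a construction of Nadjimzadah \cite[Proposition 2.5]{Nad}, which He and Jian \cite{HJ} combined with \cite{OpenAI} to study curved Kakeya sets. The principal new step is Proposition \ref{cosets}. There we sweep out a sub-Riemannian neighborhood of a coset by polynomial curves, and so obtain a substitute for the Lipschitz property of the projection.

\medskip

\paragraph{\bf Overview.}
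Section \ref{notation} fixes notation and defines the shear index. Theorems \ref{main} and \ref{Fubini} are proved in Section \ref{proof section}, and Theorem \ref{step two} in Section \ref{step two section}. The constructions behind Theorem \ref{sharp} and Propositions \ref{threshold} and \ref{converse} occupy Section \ref{examples}. Open problems are collected in Section \ref{questions}.

\section{Notation and properties of Carnot groups}\label{notation}

We write $A\lesssim B$ if $A\le CB$ for a constant $C$ that is independent of the scale under consideration, and $A\simeq B$ if both $A\lesssim B$ and $B\lesssim A$. The least number of sets of diameter at most $r$ needed to cover a set $A$ is denoted $N_r(A)$. We use the following fact repeatedly: if $N_{2^{-k}}(A_k)\lesssim k^C2^{kb}$ for some $b\ge0$, then $\dim\limsup_kA_k\le b$.

\subsection{Basic properties and notation}
We identify $\G$ with its Lie algebra $V_1\oplus\dots\oplus V_\kappa$ by the exponential map. The group law $*$ is then polynomial, the identity is $0$, and Haar measure is Lebesgue measure. We fix a Euclidean norm $|\cdot|$ for which the layers are orthogonal, and write $\dim_\R$ for Euclidean Hausdorff dimension.

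The Carnot--Carath\'eodory metric $d$ is left invariant, and its open balls are denoted $B(x,r)$. If $x_i$ is the component of $x$ in $V_i$, then $d(0,x)\simeq\sum_i|x_i|^{1/i}$. On bounded sets,
\begin{equation}\label{comparison}
|x-y|\lesssim d(x,y)\lesssim|x-y|^{1/\kappa}.
\end{equation}

\subsection{Homogeneous subgroups and the shear index}
A homogeneous subgroup $L$ is a graded subalgebra, and it is \emph{horizontal} if $L\subseteq V_1$. Its dimension is $\dim L=\sum_ii\dim_\R(L\cap V_i)$. For $x\in L$, the set $L\cap B(x,r)$ has Haar measure $c\,r^{\dim L}$ in $L$. We put $L_R=\{x\in L:|x|\le R\}$.

For a splitting $\G=W*H$, the vector space $\G$ is the direct sum of $W$ and $H$; see \cite{FS}. The $V_i$-component of $w*h$ is $w_i+h_i$ plus a polynomial in the lower components. Hence $(w,h)\mapsto w*h$ preserves Lebesgue measure and has a polynomial inverse $x\mapsto(\pi_W(x),\pi_H(x))$ that commutes with the dilations.

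For $a,b\in W$ and $Z\in H$, consider the polynomial curve in $W$ given by
\begin{equation}\label{gamma}
\gamma_{a,b,Z}(t)=a*\pi_W\big((tZ)*b\big)^{-1}=a*b^{-1}+\sum_{j\ge1}t^jc_j(a,b,Z).
\end{equation}
For $j\ge1$, let $U_j(Z)$ be the span of the vectors $c_i(a,b,Z)$ with $i\ge j$ and $a,b\in W$. Thus $U_1(Z)\supseteq U_2(Z)\supseteq\cdots$. The \emph{shear index} of the splitting is
$$e=\max_{Z\in H}\ \sum_{j\ge1}\dim_\R U_j(Z).$$

The $V_i$-component of \eqref{gamma} is a polynomial in $(a,b,tZ)$ of homogeneous degree $i$ that vanishes when $a=b=0$. Its degree in $t$ is therefore at most $i-1$. Consequently $U_j(Z)\subseteq\bigoplus_{i>j}(W\cap V_i)$, and
$$e\le(Q-m)-\dim_\R W.$$
If $H$ is normal, then $\pi_W(h*b)=b$ and $e=0$. If $\G$ has step two and $H$ is horizontal, then $\pi_W((tZ)*b)=b+t[Z,b]$, and so $e$ is the largest rank of $\ad Z$ for $Z\in H$.

\subsection{Sobolev mappings on $\G$}
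A continuous mapping $f\colon\G\to Y$ belongs to $\Sob^{1,p}_{\loc}(\G;Y)$ if it has a locally $p$-integrable upper gradient. This is a Borel function $g\ge0$ whose integral over each rectifiable curve bounds the distance between the images of the endpoints. For $p>Q$, we use only Morrey's estimate \cite{HaK,HKST}: there is $\sigma\ge1$ such that
\begin{equation}\label{Morrey}
\diam f(B(x,r))\lesssim r^{1-Q/p}\left(\int_{B(x,\sigma r)}g^p\right)^{1/p}.
\end{equation}

\section{The proof of Theorem \ref{main}}\label{proof section}

The Euclidean argument can be arranged in three steps.
\begin{itemize}
\item[(i)] Morrey's estimate bounds the size of the image of a leaf, at scale $r$, by the integral over the leaf of a function that is roughly constant at scale $r$.
\item[(ii)] That integral is large for only a few leaves in any $r$-separated family.
\item[(iii)] A covering argument combines the scales.
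\end{itemize}
Only (ii) causes trouble in $\G$. Cosets through $r$-separated points of $W$ need not have disjoint $r$-neighborhoods, and these neighborhoods can overlap like the tubes of a Besicovitch set. We first prove a version of (ii), and then carry out (i) and (iii).

\subsection{Lines and polynomial curves}
For $\omega\in\mathbb S^{N-1}$, let $\mathcal K_\delta\Psi(\omega)$ be the supremum of the averages of $|\Psi|$ over tubes in $\R^N$ of length $1$ and radius $\delta$ that are parallel to $\omega$. The following is \cite[Corollary 9.1]{OpenAI}, in the form recorded in \cite[(4.1)]{HJ}.

\begin{theorem}[Kakeya maximal estimate]\label{Kakeya}
For $N\ge2$ and $0<\delta\le1$,
$$\|\mathcal K_\delta\Psi\|_{L^N(\mathbb S^{N-1})}\le C_N\big(\log(2/\delta)\big)^{2(N-1)/N}\|\Psi\|_{L^N(\R^N)}.$$
\end{theorem}

A bound of the form $C_\epsilon\delta^{-\epsilon}$ would be enough for all of our applications.

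In this subsection $0<\delta<1/2$, a number $L\ge1$ is fixed, and $\varphi\ge0$ is a continuous, compactly supported function on $\R^n\times[0,1]$. We define
$$T_\delta\varphi(x,t)=\max_{|y|\le\delta}\varphi(x+y,t),\qquad \cN\varphi(x)=\max_{|v|\le L}\int_0^1\varphi(x+tv,t)\,dt.$$

\begin{lemma}\label{lines}
For $q\ge n+1$,
$$\int_{\R^n}(\cN\varphi)^q\lesssim\big(\log(1/\delta)\big)^{2n}\int_{\R^n\times[0,1]}(T_\delta\varphi)^q.$$
\end{lemma}

\begin{proof}
By Jensen's inequality, we may assume that $q=n+1$. Let $\cN_\tau$ be defined like $\cN$, but with the integral taken over $[\tau/2,\tau]$.

We first estimate $\cN_1\varphi(x)$ for $|x|\le1$. Put $\Psi(\xi,s)=T_\delta\varphi(\xi/s,1/s)$ if $1\le s\le2$ and $|\xi|\le L+3$, and put $\Psi=0$ elsewhere. If $t=1/s$, $|v|\le L$ and $|\eta|\le\delta$, then
$$\Psi(v+sx+\eta,s)=T_\delta\varphi(x+tv+t\eta,t)\ge\varphi(x+tv,t).$$
The points $(v+sx+\eta,s)$ fill a set of volume $\simeq\delta^n$, which is covered by boundedly many tubes parallel to $\omega(x)=(x,1)/|(x,1)|$. Hence $\cN_1\varphi(x)\lesssim\mathcal K_\delta\Psi(\omega(x))$. Since $\omega$ is bi-Lipschitz on the unit ball, Theorem \ref{Kakeya} gives
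$$\int_{|x|\le1}(\cN_1\varphi)^q\lesssim\big(\log(1/\delta)\big)^{2n}\int_0^1\int_{|x|\le L+3}(T_\delta\varphi)^q\,dx\,dt.$$
Summing over translates of the unit ball proves the required estimate for $\cN_1$.

For $0<\tau\le1$, let $\varphi_\tau(x,t)=\varphi(\tau x,\tau t)$. Then $\cN_\tau\varphi(\tau x)=\tau\cN_1\varphi_\tau(x)$ and $T_\delta\varphi_\tau(x,t)\le T_\delta\varphi(\tau x,\tau t)$. So $\cN_\tau$ satisfies the same estimate with an additional factor $\tau^{q-1}$. To finish, we add the $L^q$ norms over $\tau=1,\frac12,\frac14,\dots$.
\end{proof}

Now let $U_1\supseteq\dots\supseteq U_k$ be subspaces of $\R^n$, and define
$$\cM\varphi(x)=\max\left\{\int_0^1\varphi\Big(x+\sum_{j=1}^kt^jc_j,\,t\Big)\,dt:\ c_j\in U_j,\ |c_j|\le L\right\}.$$

\begin{lemma}\label{curves}
If $\sum_j\dim_\R U_j\le e$ and $q\ge1+e$, then
$$\int_{\R^n}(\cM\varphi)^q\lesssim\big(\log(1/\delta)\big)^{2e}\int_{\R^n\times[0,1]}(T_\delta\varphi)^q,$$
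with a constant that depends only on $n$, $k$, $L$ and $q$.
\end{lemma}

\begin{proof}
Let $U=U_1\times\dots\times U_k$. If $U=\{0\}$, the claim is Jensen's inequality. Otherwise, set $P_tu=\sum_jt^{j-1}u_j$ for $u\in U$. Given $u$ with $|u|\le1$ and coefficients $c_j$ as above, define $v_j=c_j-u_{j+1}$, where $u_{k+1}=0$. Because the subspaces are nested, $v\in U$. Moreover $|v|\le L':=k(L+1)$, and
$$x+P_t(u+tv)=(x+u_1)+\sum_{j=1}^kt^jc_j.$$

Choose a continuous, compactly supported function $\chi\colon U\to[0,1]$ that equals $1$ for $|u|\le1+L'$, and set $\varphi_x(u,t)=\chi(u)\varphi(x+P_tu,t)$. The identity above gives
$$\cM\varphi(x+u_1)\le\cN\varphi_x(u)\qquad\text{for }x\in\R^n,\ |u|\le1,$$
where $\cN$ acts on $U$ with slopes bounded by $L'$. The function $T_{\delta/k}\varphi_x(u,t)$ is at most $T_\delta\varphi(x+P_tu,t)$, and it vanishes unless $|u|\le C$. Applying Lemma \ref{lines} in $U$ for each $x$, we obtain
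\begin{align*}
\int_{\R^n}(\cM\varphi)^q&\simeq\int_{\R^n}\int_{|u|\le1}\cM\varphi(x+u_1)^q\,du\,dx\\
&\lesssim\big(\log(1/\delta)\big)^{2e}\int_{\R^n}\int_0^1\int_{|u|\le C}T_\delta\varphi(x+P_tu,t)^q\,du\,dt\,dx.
\end{align*}
Integrating first in $x$ completes the proof.
\end{proof}

\subsection{A maximal inequality for cosets}
For a continuous, compactly supported function $\varphi\ge0$ on $\G$, write
$$S_r\varphi(x)=\max_{d(x,y)\le r}\varphi(y).$$

\begin{proposition}\label{cosets}
Let $q\ge1+e$, $R\ge1$ and $0<r<1/2$. If $\mathcal S\subseteq W_R$ is $r$-separated, then
$$r^{Q-m}\sum_{a\in\mathcal S}\left(\int_{H_R}\varphi(a*h)\,dh\right)^q\lesssim\big(\log(1/r)\big)^{2e}\int_\G(S_{2r}\varphi)^q,$$
with a constant that is independent of $r$, $\mathcal S$ and $\varphi$.
\end{proposition}

\begin{proof}
We may assume that $\varphi$ is supported in a bounded set depending only on $R$.

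For $b\in W$, let $\rho_b(h)=\pi_H(h*b)$. This is the right action of $b$ on $W\backslash\G\cong H$. Hence $\rho_b$ is a diffeomorphism of $H$ with inverse $\rho_{b^{-1}}$, and it depends smoothly on $b$. We may thus fix $R'$ so that, whenever $d(0,b)\le1$, we have $\rho_b^{-1}(H_R)\subseteq H_{R'}$ and the Jacobian of $\rho_b$ is uniformly bounded on $H_{R'}$.

From $h*b=\pi_W(h*b)*\rho_b(h)$ we obtain the key identity
\begin{equation}\label{key}
a*\pi_W(h*b)^{-1}*h=a*\rho_b(h)*b^{-1}.
\end{equation}
Let $b\in W\cap B(0,r/2)$. Then the right side of \eqref{key} is within distance $r$ of $a*\rho_b(h)$, for every $h$. Changing variables gives
\begin{equation}\label{sweep}
\int_{H_R}\varphi(a*h)\,dh\lesssim\int_{H_{R'}}S_r\varphi\big(a*\pi_W(h*b)^{-1}*h\big)\,dh.
\end{equation}

We pass to polar coordinates in $H$. Let $\ell=\dim_\R H$ and $\Sigma=\{Z\in H:|Z|=R'\}$. For $Z\in\Sigma$, define a function on $W\times[0,1]$ by
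$$\varphi_Z(w,t)=t^{\ell-1}S_r\varphi(w*(tZ)).$$
The right side of \eqref{sweep} is a constant multiple of $\int_\Sigma\int_0^1\varphi_Z(\gamma_{a,b,Z}(t),t)\,dt\,dZ$. We apply H\"older's inequality in $Z$, and then average over $b\in W\cap B(0,r/2)$, a set of measure $\simeq r^{Q-m}$. This bounds the left side of the proposition by a constant times $\int_\Sigma I(Z)\,dZ$, where
$$I(Z)=\sum_{a\in\mathcal S}\int_{W\cap B(0,r/2)}\left(\int_0^1\varphi_Z(\gamma_{a,b,Z}(t),t)\,dt\right)^qdb.$$

Fix $Z$. The curve $\gamma_{a,b,Z}$ starts at $a*b^{-1}$, and its coefficients $c_j\in U_j(Z)$ are bounded in terms of $R$. So the inner integral is at most $\cM\varphi_Z(a*b^{-1})$, where $\cM$ is formed with the subspaces $U_j(Z)$ of $W$. The map $b\mapsto a*b^{-1}$ preserves measure, and it carries $W\cap B(0,r/2)$ onto $W\cap B(a,r/2)$. These sets are disjoint as $a$ runs over $\mathcal S$. Hence Lemma \ref{curves} gives
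$$I(Z)\le\int_W(\cM\varphi_Z)^q\lesssim\big(\log(1/\delta)\big)^{2e}\int_0^1\int_W(T_\delta\varphi_Z)^q\,dw\,dt.$$

Take $\delta=cr^\kappa$ with $c>0$ small. By \eqref{comparison}, $T_\delta\varphi_Z(w,t)\le t^{\ell-1}S_{2r}\varphi(w*(tZ))$. Since $t^{(\ell-1)q}\le t^{\ell-1}$, integration over $\Sigma$ yields
$$\int_\Sigma I(Z)\,dZ\lesssim\big(\log(1/r)\big)^{2e}\int_{H_{R'}}\int_WS_{2r}\varphi(w*h)^q\,dw\,dh.$$
The last double integral is at most $\int_\G(S_{2r}\varphi)^q$.
\end{proof}

\subsection{From the maximal inequality to dimension distortion}\label{reduction}
Let $f\in\Sob^{1,p}_{\loc}(\G;Y)$ be continuous, with upper gradient $g$. Let $m<\alpha<pm/(p-Q+m)$, and put $q=p/\alpha$; note that $q>1$. Fix $R\ge1$, and choose $R'$ so that $H_{R'}$ contains the $1$-neighborhood of $H_R$ in $H$. Let $\nu$ be the finite measure obtained by restricting $g^p\,dx$ to the $\sigma$-neighborhood of $W_R*H_R$.

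For $k\ge2$ and $r=2^{-k}$, define
\begin{align*}
\varphi_k(x)&=\big(r^{-Q}\nu(B(x,(\sigma+1)r))\big)^{1/q},\\
A_k&=\left\{a\in W_R:\int_{H_{R'}}\varphi_k(a*h)\,dh>r^{m-\alpha}\right\}.
\end{align*}
The function $\varphi_k$ is continuous and compactly supported. For each fixed $C$, Fubini's theorem gives
\begin{equation}\label{energy}
\int_\G(S_{Cr}\varphi_k)^q\lesssim\nu(\G),
\end{equation}
uniformly in $k$. The next lemma is step (i).

\begin{lemma}\label{good leaves}
If $a\in W_R\setminus\limsup_kA_k$, then $\udim f(a*H_R)\le\alpha$.
\end{lemma}

\begin{proof}
Let $\cB_k$ consist of the balls $B(a*h,r)$, where $r=2^{-k}$ and $h$ runs over a maximal $r$-separated subset of $H_R$. These balls cover $a*H_R$. By \eqref{Morrey},
$$\big(\diam f(B(a*h,r))\big)^\alpha\lesssim r^\alpha\varphi_k(a*h')\qquad\text{for all }h'\in H\cap B(h,r/2).$$
The sets $H\cap B(h,r/2)$ are disjoint and have measure $\simeq r^m$. Hence there is $k_0$ such that, for $k\ge k_0$,
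$$\sum_{B\in\cB_k}(\diam f(B))^\alpha\lesssim r^{\alpha-m}\int_{H_{R'}}\varphi_k(a*h)\,dh\le1.$$

Let $0<\eta<1/2$, and call $B$ \emph{large} if $\diam f(B)>\eta$. For $k\ge k_0$, the family $\cB_k$ contains $\lesssim\eta^{-\alpha}$ large balls. By \eqref{Morrey}, it contains none once $k\ge C\log(1/\eta)$.

For $x\in a*H_R$, choose balls $B_k(x)\in\cB_k$ containing $x$, and take the first $k\ge k_0$ for which $B_k(x)$ is not large. Either $k=k_0$, or $B_k(x)$ meets a large ball of $\cB_{k-1}$. Each ball of $\cB_{k-1}$ meets boundedly many balls of $\cB_k$. Therefore
$$N_\eta(f(a*H_R))\lesssim\#\cB_{k_0}+\eta^{-\alpha}\log(1/\eta),$$
and the lemma follows.
\end{proof}

By the lemma, for $\alpha'>\alpha$ the set $E_{\alpha'}(f)$ is contained in the union, over integers $R$, of the sets $\limsup_kA_k$. The function $\beta$ is continuous in $\alpha$, and \eqref{main estimate} is trivial when $\alpha=m$. So, to prove \eqref{main estimate} at $\alpha'>m$, it suffices to show that
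\begin{equation}\label{goal}
\dim\limsup_kA_k\le\beta(p,m,\alpha)
\end{equation}
for all $\alpha\in(m,\alpha')$ and all $R$.

\begin{proof}[Proof of Theorem \ref{main}]
Here $q\ge1+e$. Let $\mathcal S$ be a maximal $r$-separated subset of $A_k$. Proposition \ref{cosets} and \eqref{energy} give
$$\#\mathcal S\lesssim k^{2e}\,r^{-(Q-m)}\,r^{q(\alpha-m)}=k^{2e}r^{-\beta(p,m,\alpha)}.$$
The balls of radius $r$ centered at the points of $\mathcal S$ cover $A_k$, and \eqref{goal} follows. Finally, $pm/(p-Q+m)\le p/(1+e)$ precisely when $p\ge Q+me$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Fubini}]
Let $D>\dim F$, $0<\epsilon<s$ and $q=1+e$, and let $R$ and $R'$ be as above. There are sets $F_k$, each a union of $\lesssim2^{kD}$ balls of radius $r=2^{-k}$, such that $F\subseteq\limsup_kF_k$. Let $\psi_k\colon\G\to[0,1]$ be continuous, equal to $1$ on the $r$-neighborhood of $F_k$, and equal to $0$ outside its $2r$-neighborhood. Then $\int(S_{2r}\psi_k)^q\lesssim r^{Q-D}$. By Proposition \ref{cosets}, the set
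$$A_k'=\left\{a\in W_R:\int_{H_{R'}}\psi_k(a*h)\,dh>r^{m-s+\epsilon}\right\}$$
satisfies $N_r(A_k')\lesssim k^{2e}r^{-b}$, where $b=D-m+q(m-s+\epsilon)$.

If $a\in W_R\setminus A_k'$, then $N_r(F_k\cap(a*H_R))\lesssim r^{\epsilon-s}$. Hence $\dim(F\cap(a*H_R))\le s-\epsilon$ for $a\in W_R\setminus\limsup_kA_k'$. It follows that $E$ is contained in the union, over integers $R$, of the sets $\limsup_kA_k'$. As $E$ is nonempty, we conclude that $b\ge0$ and $\dim E\le b$. Now let $D\to\dim F$ and $\epsilon\to0$.
\end{proof}

\section{Horizontal lines in groups of step two}\label{step two section}

When $m=1$, we have
\begin{equation}\label{q and beta}
p/\alpha=1+\beta(p,1,\alpha)+(p-Q).
\end{equation}
So Theorem \ref{main} misses only cases in which the exceptional set is expected to be small. We will show that the exponent $1+e$ can be lowered to $1+b$ when the leaves are weighted by a $b$-dimensional measure.

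We begin with a Euclidean lemma, in the notation of Lemma \ref{lines}. The first case of its proof is a variant of Kaufman's energy argument \cite{Kaufman68}; compare \cite[Theorem 1.7]{OR}.

\begin{lemma}\label{fractal}
Let $b>0$, $s=b/2$ and $q\ge1+b$. Let $\mu$ be a Borel measure on the closed unit ball of $\R^n$ that gives mass at most $A\rho^s$ to every ball of radius $\rho\ge\delta$. Then, for all $\lambda>0$,
$$\mu\{\cN\varphi>\lambda\}\lesssim A\,\delta^{s-n}\big(\log(1/\delta)\big)^{2n+1}\lambda^{-q}\int_{\R^n\times[0,1]}(T_\delta\varphi)^q.$$
\end{lemma}

\begin{proof}
Let $E=\{x:|x|\le1,\ \cN\varphi(x)>\lambda\}$, and assume that $\mu(E)>0$.

Suppose first that $b\le1$. By Jensen's inequality we may take $q=1+b$, so that the dual exponent is $q'=1+1/b$. Choose a Borel function $v$ on $E$ with $|v|\le L$ such that the integral of $\varphi(x+tv(x),t)$ over $[0,1]$ exceeds $\lambda$. Set
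$$M(\xi,t)=\mu\{x\in E:|x+tv(x)-\xi|\le\delta\}.$$
Then
\begin{equation}\label{duality}
\lambda\mu(E)\lesssim\delta^{-n}\int(T_\delta\varphi)M\le\delta^{-n}\|T_\delta\varphi\|_q\|M\|_{q'}.
\end{equation}

For $x,x'\in E$, the set of $t\in[0,1]$ with $|x-x'+t(v(x)-v(x'))|\le2\delta$ has length $\lesssim\min\{1,\delta/|x-x'|\}$. Let $M_x(t)$ be the $\mu$-measure of the set of $x'\in E$ that satisfy this inequality at time $t$. By Minkowski's inequality, and since $b>s$,
$$\|M_x\|_{L^{1/b}[0,1]}\lesssim\int\min\{1,\delta/|x-x'|\}^b\,d\mu(x')\lesssim A\delta^s.$$
Therefore
$$\int M^{q'}\lesssim\delta^n\int_E\int_0^1M_x(t)^{1/b}\,dt\,d\mu(x)\lesssim\delta^n\mu(E)(A\delta^s)^{1/b}.$$
Substituting this into \eqref{duality} gives $\lambda^q\mu(E)\lesssim A\delta^{s-n}\|T_\delta\varphi\|_q^q$.

Now suppose that $b>1$, and let $j=\min\{n,\lceil s\rceil\}$. Then $j\le b$, so $q\ge1+j$. We claim that some orthogonal projection $P$ onto a $j$-dimensional subspace satisfies
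\begin{equation}\label{projection}
\mu(E)\lesssim A\delta^s\log(1/\delta)\,N_\delta(PE).
\end{equation}
This is clear if $j=n$. Otherwise $j\ge s$, and a random $P$ satisfies $|Px-Px'|\le\delta$ with probability $\lesssim\min\{1,\delta/|x-x'|\}^j$ \cite[Lemma 3.11]{Mattila}. So, for some $P$,
$$(\mu\times\mu)\{(x,x')\in E^2:|Px-Px'|\le\delta\}\lesssim\mu(E)A\delta^s\log(1/\delta),$$
and \eqref{projection} follows from the Cauchy--Schwarz inequality.

Put $\varphi_P(u,t)=\max_{Px=u}\varphi(x,t)$. Then $\cN(T_{\delta/4}\varphi_P)>\lambda$ on the $\delta/4$-neighborhood of $PE$. Lemma \ref{lines}, applied in dimension $j$, shows that
$$\delta^jN_\delta(PE)\lesssim\big(\log(1/\delta)\big)^{2j}\lambda^{-q}\int(T_{\delta/2}\varphi_P)^q.$$
Finally, $T_{\delta/2}\varphi_P(u,t)^q$ is at most a constant times $\delta^{j-n}$ times the integral of $T_\delta\varphi(\cdot,t)^q$ over $P^{-1}(u)$. Together with \eqref{projection}, this proves the lemma.
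\end{proof}

\begin{proposition}\label{weighted}
Let $\G$ have step two, let $H$ be a horizontal line, and let $Z\in H\setminus\{0\}$. Let $b>0$ and $q\ge1+b$, and let $\mu$ be a measure on $W_R$ with $\mu(B(a,\rho))\le\rho^b$ for all $a$ and $\rho$. There is a constant $C$ such that, for $0<r<1/2$ and $\lambda>0$,
$$\mu\left\{a:\int_0^1\varphi(a*(tZ))\,dt>\lambda\right\}\lesssim r^{b-(Q-1)}\big(\log(1/r)\big)^C\lambda^{-q}\int_\G(S_{Cr}\varphi)^q.$$
\end{proposition}

\begin{proof}
Write $W=W'\oplus V_2$ with $W'\subseteq V_1$. Put $n=\dim_\R V_2$ and $n'=\dim_\R W'$, so that $Q-1=n'+2n$. Let
$$\Pi=\{y+z:\ y\in W',\ z\in V_2,\ |y|\le r,\ |z|\le r\}.$$
Left translations are uniformly bi-Lipschitz for the Euclidean metric on bounded sets. We may therefore cover $W_R$ by sets $a_0*\Pi$ in such a way that, for each fixed $C$, the Euclidean enlargements $a_0*(C\Pi)$ have bounded overlap.

Fix $a_0$. For $a=a_0*(y+z)\in a_0*\Pi$,
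\begin{equation}\label{shear}
a*(tZ)=a_0*(tZ)*\big(y+z+t[y,Z]\big).
\end{equation}
This point is within distance $C_1r$ of $a_0*(tZ)*(z+t[y,Z])$. Choose $L$ with $|[y,Z]|\le Lr$ for $|y|\le r$. For $\xi\in V_2$, define
$$\psi(\xi,t)=\chi(\xi)\,S_{C_1r}\varphi\big(a_0*(tZ)*(r\xi)\big),$$
where $\chi\colon V_2\to[0,1]$ is a fixed continuous cutoff that equals $1$ for $|\xi|\le1+L$. Then
$$\int_0^1\varphi(a*(tZ))\,dt\le\cN\psi(z/r).$$

Let $\mu_0$ be the image of $\mu|_{a_0*\Pi}$ under the map $a\mapsto z/r$. The preimage of a Euclidean ball of radius $\rho\ge r$ has Carnot--Carath\'eodory diameter $\lesssim(r\rho)^{1/2}$. So Lemma \ref{fractal} applies with $\delta=r$ and $A\simeq r^{b/2}$, and it gives
$$\mu_0\{\cN\psi>\lambda\}\lesssim r^{b-n}\big(\log(1/r)\big)^{2n+1}\lambda^{-q}\int(T_r\psi)^q.$$

The function $T_r\psi$ vanishes unless $|\xi|\lesssim1$. For every $y\in W'$ with $|y|\le r$, it satisfies
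$$T_r\psi(\xi,t)\le S_{Cr}\varphi\big(a_0*(tZ)*(y+r\xi)\big).$$
We average the $q$th power of this inequality over $y$, substitute $z=r\xi-t[y,Z]$, and use \eqref{shear}. The result is
$$\int(T_r\psi)^q\lesssim r^{-n-n'}\int_0^1\int_{a_0*(C\Pi)}S_{Cr}\varphi(w*(tZ))^q\,dw\,dt.$$
Summing over $a_0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step two}]
We verify \eqref{goal}. Write $\beta=\beta(p,1,\alpha)$, and suppose that the Borel set $\limsup_kA_k$ has dimension greater than $\beta$. By \eqref{q and beta}, we may choose $b$ less than this dimension with $\beta<b<q-1$. Frostman's lemma in metric spaces (see \cite{Howroyd} and \cite[Theorem 8.17]{Mattila}) provides a nonzero measure $\mu$ on $\limsup_kA_k$ with $\mu(B(a,\rho))\le\rho^b$.

Apply Proposition \ref{weighted} to $\varphi_k$ and to each half of the segment $H_{R'}$, with $\lambda\simeq r^{1-\alpha}$. In view of \eqref{energy}, we obtain $\mu(A_k)\lesssim k^C2^{-k(b-\beta)}$. The Borel--Cantelli lemma now gives $\mu(\limsup_kA_k)=0$, a contradiction.
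\end{proof}

\begin{remark}\label{drop}
For every splitting of a group of step $\kappa$, and all $p$ and $\alpha$ as in \eqref{range}, one has the weaker estimate
$$\dim E_\alpha(f)\le(Q-m)-\frac p\kappa\left(1-\frac m\alpha\right).$$
To see this, let $\mu$ be a nonzero measure on $\limsup_kA_k$ with $\mu(B(a,\rho))\le\rho^{Q-m-\tau}$. Let $\widetilde\mu$ be the image of $\mu\times dh|_{H_{R'}}$ under multiplication.

By \eqref{comparison} and a volume count, a Euclidean ball of radius $\rho$ in $W_R$ is covered by $\lesssim\rho^{\dim_\R W-(Q-m)}$ balls $B(a,\rho)$. So $\widetilde\mu$ gives mass $\lesssim\rho^{\dim_\R\G-\tau}$ to Euclidean balls of radius $\rho$. Similarly, $B(x,r)$ is covered by $\lesssim r^{Q-\kappa\dim_\R\G}$ Euclidean balls of radius $r^\kappa$, and so $\widetilde\mu(B(x,r))\lesssim r^{Q-\kappa\tau}$. H\"older's inequality and Fubini's theorem then give
$$\mu(A_k)\lesssim r^{q(\alpha-m)}\int\varphi_k^q\,d\widetilde\mu\lesssim r^{p(1-m/\alpha)-\kappa\tau}.$$
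By the Borel--Cantelli lemma, $\kappa\tau\ge p(1-m/\alpha)$. The estimate now follows from Frostman's lemma and the reduction in Section \ref{reduction}.
\end{remark}

\section{Mappings that increase the dimension of many cosets}\label{examples}

None of the results in this section uses Theorem \ref{Kakeya}. The first two constructions rest on a Whitney-type extension of Assouad's embedding.

\begin{lemma}\label{extension}
Let $F\subseteq\G$ be compact, $0<\theta<1$ and $p\ge1$. Suppose that
$$N_r(F)\lesssim r^{p(1-\theta)-Q}\big(\log(1/r)\big)^{-2p}\qquad\text{for }0<r<1/2.$$
Then there are an integer $N$ and a continuous $f\in\Sob^{1,p}(\G;\R^N)$ such that $|f(x)-f(y)|\simeq d(x,y)^\theta$ for $x,y\in F$.
\end{lemma}

\begin{proof}
By Assouad's theorem \cite{Assouad}, there is $\Phi\colon\G\to\R^N$ with $|\Phi(x)-\Phi(y)|\simeq d(x,y)^\theta$. For $k\ge0$, define $\Phi_k$ coordinatewise by
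$$\Phi_k^i(x)=\inf_y\big(\Phi^i(y)+2^{k(1-\theta)}d(x,y)\big).$$
Then $\Phi_k$ is $C2^{k(1-\theta)}$-Lipschitz, and $|\Phi-\Phi_k|\lesssim2^{-k\theta}$. Put $\Phi_{-1}=0$ and
$$f=\sum_{k\ge0}\big(1-2^kd(\cdot,F)\big)_+\,(\Phi_k-\Phi_{k-1}).$$
The series converges uniformly, $f$ has compact support, and $f=\Phi$ on $F$. The $k$th term is $C2^{k(1-\theta)}$-Lipschitz and vanishes outside the $2^{-k}$-neighborhood $F_k$ of $F$. Hence $C\sum_k2^{k(1-\theta)}\mathbf 1_{F_k}$ is an upper gradient of $f$. By hypothesis, the $k$th term of this sum has $L^p$ norm $\lesssim(1+k)^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Write $\beta=\beta(p,m,\alpha)$, so that $0<\beta<Q-m$. Let $\G^i=\bigoplus_{j>i}V_j$, which is a normal subgroup, and let $W^i=W\cap\G^i$. Choose $i$ so that
$$\beta=\dim W^i+i\tau\qquad\text{with }0<\tau\le n:=\dim_\R(W\cap V_i).$$
Take a compact set $A\subseteq W\cap V_i$ with $\dim_\R A=\tau$ that can be covered by $\lesssim\rho^{-\tau}(\log(1/\rho))^{-2p}$ Euclidean balls of radius $\rho$, for every $\rho<1/2$. For instance, let $A$ consist of the points of $[0,1]^n$ whose binary digits vanish outside a set $J$ of positions, where $\#(J\cap[1,k])=\tau k/n-\sqrt k+O(1)$. Define
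$$E=A*(W^i)_1\qquad\text{and}\qquad F=E*H_1.$$

We first bound $\dim E$ from below. Given $\tau'<\tau$, take a measure on $A$ that gives mass at most $\rho^{\tau'}$ to Euclidean balls of radius $\rho$. Multiply it by Haar measure on $(W^i)_1$, and transfer the product to $E$. If $a*w$ and $a'*w'$ are points of $E$ at distance at most $r$, then $|a-a'|\lesssim r^i$. For fixed $a$, the set of $w$ with $a*w$ in a given ball of radius $r$ has measure $\lesssim r^{\dim W^i}$. Thus balls of radius $r$ have mass $\lesssim r^{i\tau'+\dim W^i}$, and so $\dim E\ge\beta$.

Next, $L=\G^i*H=W^i*H$ is a homogeneous subgroup of dimension $\dim W^i+m$. Let $a,a'\in A$ with $|a-a'|\le r^i$, and put $z=a'-a$. Then $d(0,z)\lesssim r$. Modulo $\G^i$, the element $z$ is central and $a'=a*z$. Hence, for $x\in L$, the point $x'=a^{-1}*a'*x*z^{-1}$ belongs to $L$, and $a'*x$ is within distance $Cr$ of $a*x'$. It follows that
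$$N_r(F)\lesssim r^{-i\tau}\big(\log(1/r)\big)^{-2p}\,r^{-\dim L}=r^{-\beta-m}\big(\log(1/r)\big)^{-2p}.$$
The same argument with $W^i$ in place of $L$ shows that $\dim E\le\beta$.

Put $\theta=m/\alpha$. Then $\beta+m=Q-p(1-\theta)$, so Lemma \ref{extension} applies to $F$. The resulting mapping satisfies $\dim f(a*H_1)=m/\theta=\alpha$ for each $a\in E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{threshold}]
In both cases there are a basis $X_1,\dots,X_m$ of $H$ and an $e$-dimensional subspace $P\subseteq W\cap V_1$ with two properties: $\ad X_1$ is injective on $P$, and $P\oplus H'$ is abelian, where $H'$ is the span of $X_2,\dots,X_m$. In $\G_{d,m}$, take $P=\R^d$. In $\Heis^n$, take an orthonormal basis of $H$ and let $P$ be spanned by the symplectic partner of $X_1$. Define
$$E=\{X_1*y*X_1^{-1}:y\in P_1\}\subseteq W\qquad\text{and}\qquad F=X_1*(P_1+H_1').$$
The points of $E$ that correspond to $y$ and $y'$ are at distance $\simeq|y-y'|^{1/2}$, so $\dim E=2e$. On the other hand, $N_r(F)\lesssim r^{-(e+m-1)}$. For $a=X_1*y*X_1^{-1}\in E$, the coset $a*H$ contains the $(m-1)$-dimensional subset $X_1*(y+H_1')$ of $F$.

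The hypotheses on $q$ allow us to choose $p$ with
$$\max\{Q,\ qm+Q-m-2e\}<p<q(m-1)+Q-m-e+1.$$
Let $\alpha=p/q$. Since $\beta(p,m,\alpha)=Q-m-p+qm$, we have
$$0<q+e-1<\beta(p,m,\alpha)<2e\le Q-m.$$
In particular, \eqref{range} holds. With $\theta=(m-1)/\alpha$, the upper bound on $p$ reads $e+m-1<Q-p(1-\theta)$. Lemma \ref{extension} therefore gives a mapping with $\dim f(a*H)\ge(m-1)/\theta=\alpha$ for all $a\in E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{converse}]
Write $X=X_1$, and denote points of the abelian group $W$ by $(y,z)$. Then $(y,z)*(tX)=(tX)*(y,z+ty)$.

Suppose that a bounded set in $\R^{d+1}$ contains a unit segment in each direction and has lower Minkowski dimension less than $d+1$. A finite union of translates of a dilate of this set contains, for each $u\in[0,1]^d$, a segment $\{(Y(u)+su,s):1\le s\le2\}$, where $Y$ is a bounded function. Applying the map $(\xi,s)\mapsto(\xi/s,1/s)$, we see that
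$$K=\{(u+tY(u),t):u\in[0,1]^d,\ 1/2\le t\le1\}$$
also has lower Minkowski dimension less than $d+1$. So we can choose $0<\eta<1$ and a sequence $r_k\le1/2$ such that
$$N_{r_k}(K)\le r_k^{-(d+1-2\eta)},\qquad r_{k+1}\le r_k^2,\qquad\prod_{j<k}(2/r_j)^d\le r_k^{-\eta}.$$

Let $Y_k(u)=Y(r_k\lfloor u/r_k\rfloor)$. On $[0,1)^d$, this function takes at most $(2/r_k)^d$ values. For $z\in[0,1)^d$, define
$$y(z)=\sum_kr_kY_k(\{z/r_k\}),$$
where integer and fractional parts are taken coordinatewise. Set
$$E=\{(y(z),z):z\in[0,1)^d\}\qquad\text{and}\qquad F=E*\{tX:1/2\le t\le1\}.$$
The map $(y,z)\mapsto z$ is Lipschitz from $W$ to $(\R^d,|\cdot|^{1/2})$, so $\dim E\ge2d$.

Fix $k$ and put $r=r_k$. Write $z=z_0+ru$ with $z_0\in r\mathbb Z^d$ and $u\in[0,1)^d$. Then $y(z)=y_0+rY_k(u)+O(r^2)$, where $y_0$ is the sum of the first $k-1$ terms. There are $\lesssim r^{-d-\eta}$ possible pairs $(y_0,z_0)$. The point $(y(z),z)*(tX)$ is within distance $Cr$ of
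$$(y_0,z_0)*(tX)*(0,r\xi),\qquad\text{where }\xi=u+tY_k(u).$$
Here $(\xi,t)$ lies within Euclidean distance $Cr$ of $K$. As $(\xi,t)$ runs over a Euclidean ball of radius $r$, the displayed point runs over a set of diameter $\lesssim r$. Therefore
\begin{equation}\label{small union}
N_{r_k}(F)\lesssim r_k^{-(2d+1-\eta)}.
\end{equation}
In particular $\dim F<\dim E+1$, which contradicts Theorem \ref{Fubini}.

To contradict Theorem \ref{main}, take $p=Q+d$, and choose $\alpha$ with $d<p(1-1/\alpha)<d+\eta$. Then $0<\beta(p,1,\alpha)<2d$. For each $k$, let $\{x_{k,i}\}_i$ be a maximal $r_k$-separated subset of $F$. Define a continuous mapping $f\colon\G\to\ell^\infty$ by its coordinates
$$f_{k,i}(x)=r_k^{1/\alpha}\left(1-\frac{d(x,x_{k,i})}{2r_k}\right)_+.$$
If $F_k$ denotes the $2r_k$-neighborhood of $F$, then $\sum_kr_k^{1/\alpha-1}\mathbf 1_{F_k}$ is an upper gradient of $f$. By \eqref{small union}, $F_k$ has measure $\lesssim r_k^{d+\eta}$, so this upper gradient lies in $L^p$.

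Two points of $F$ at distance at least $3r_k$ have images at distance at least $r_k^{1/\alpha}/2$. For $a\in E$, the segment $\{a*(tX):1/2\le t\le1\}$ contains $\gtrsim1/r_k$ points that are $3r_k$-separated. Its image therefore has upper Minkowski dimension at least $\alpha$. Thus $E\subseteq E_\alpha(f)$, and $\dim E_\alpha(f)\ge2d>\beta(p,1,\alpha)$.
\end{proof}

\section{Questions}\label{questions}

\begin{question}
Does Theorem \ref{step two} hold for horizontal lines in groups of every step? By \eqref{q and beta}, Theorem \ref{main} leaves open only the range $\beta(p,1,\alpha)<e-(p-Q)$. A positive answer would follow from Proposition \ref{weighted} without the assumption on the step.
\end{question}

\begin{question}
For a given splitting, what is the least exponent $q$ for which Proposition \ref{cosets} holds up to factors of $r^{-\epsilon}$? What is the optimal bound on $\dim E_\alpha(f)$ when $p/\alpha$ is smaller than this exponent? Proposition \ref{threshold} shows that the exponent is $1+e$ for certain splittings of step two, but we do not expect this in every group of higher step.
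\end{question}

\begin{question}
Is there an analog of Theorem \ref{main} for the integral curves of a nonvanishing real-analytic horizontal vector field on an equiregular sub-Riemannian manifold? Our argument uses the polynomial nature of the curves \eqref{gamma} in an essential way.
\end{question}

\end{document}
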